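# Arrow of time and dissipation in non equilibrium processes with log-concave work distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact range of the time asymmetry, measured by the Jensen-Shannon divergence, at given mean dissipation for all processes that obey the Crooks theorem and have a log-concave work distribution. The range is a band bounded by two explicit, system independent curves, attained by exponential and by box-shaped distributions. No assumption is made on the driving rate or on the Markovian character of the dynamics. Half a bit of time asymmetry is found to cost between 1.8 and 4.2 $k_BT$, whereas for unrestricted distributions the cost has no upper limit. Sharp bounds are also derived when the forward and reverse dissipations are known separately, and for mixtures of log-concave pathways, which include the bimodal model proposed for alanine decapeptide. Without a restriction on the shape, universality fails: two normal components already fill the interior of the region allowed by the Crooks theorem.

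## I. Introduction

Consider a system in contact with a bath at inverse temperature $\beta$, driven out of equilibrium by a protocol or by its time reversal. The Crooks theorem (CT) [1] relates the two work distributions:

$$
\frac{P(W|F)}{P(-W|R)}=e^{\beta(W-\Delta F)} . \tag{1}
$$

Let $P(x)$ and $Q(x)$ denote the two distributions in Eq. (1) as densities of $x=\beta(W-\Delta F)$, so that $P=e^xQ$. Feng and Crooks [2] measured the time asymmetry by the Jensen-Shannon divergence

$$
A=\frac12\int P\ln\frac{2P}{P+Q}\,dx+\frac12\int Q\ln\frac{2Q}{P+Q}\,dx , \tag{2}
$$

which is the information that one realization gives about the direction of time. They compared it with the mean dissipation, or hysteresis,

$$
h=\tfrac12\beta\left(\langle W\rangle_F+\langle W\rangle_R\right). \tag{3}
$$

Marsili and Procacci [3] computed $A$ and $h$ for the unfolding and refolding of alanine decapeptide. Their data, like the RNA data of Ref. [2], lie near the curve of normal distributions, although the refolding work is far from normal. They suggested that the relation between $A$ and $h$ is universal, so that the arrow of time costs a few $k_BT$ in any system. They also described the work by two normal components, an approach later developed in Ref. [4].

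The known inequalities do not establish such universality. One has $A\le h/4$ [5] and $A\le\ln[2/(1+e^{-h})]$ [2], but Feng and Crooks showed that there is no positive lower bound in terms of $h$. Brown and Sivak [6] found departures on both sides of the normal curve for a particle dragged over a step. Lower bounds are available when the variances are also given [7].

In this paper we show that a two-sided universal relation follows from a condition on the shape alone, namely that $\ln P$ is concave. By the CT, $\ln Q$ is then concave too. The condition says that the work distribution stays unimodal under every exponential reweighting. It holds for normal, skew-normal and Gumbel distributions, and for gamma distributions of shape at least one.

Our main result is that **every log-concave pair obeying the CT satisfies**

$$
A_-(h)\le A\le A_+(h), \tag{4}
$$

where

$$
A_+(h)=w\coth w-\ln\cosh w-\frac{\arctan\sinh w}{\sinh w},\qquad h=2(w\coth w-1), \tag{5}
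$$

$$
A_-(h)=hr\int_0^\infty\frac{e^{-ry}\,dy}{1+e^{y-\kappa}}-\ln\cosh\frac\kappa2,\qquad \cosh\kappa=1+h,\quad r=\frac1{e^\kappa-1}, \tag{6}
$$

with $w,\kappa>0$. For each $h>0$, every value in the closed interval (4) occurs. The upper bound is reached only by $P\propto e^{x/2}$ on $[-2w,2w]$, and the lower bound only by one-sided exponential distributions.

The derivation starts from the classical method of counting sign changes [8]. Its use for log-concave densities, with piecewise exponential comparison functions, is familiar from moment inequalities [9–11]. To our knowledge, the bounds on the time asymmetry and the two monotonicity properties that lead to Eq. (4) are new.

Section II introduces the sign rule and the comparison distributions. Section III proves the bounds and discusses their physical scope, their extension to several pathways and their limits. Conclusions are drawn in Sec. IV.

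## II. Methods

We write $C=\cosh(x/2)$, $S=\sinh(x/2)$ and $\partial=d/dx$. Both distributions are encoded in the function $m=e^{-x/2}P=e^{x/2}Q$. We call $m$ *admissible* if it is log-concave and

$$
\int Cm\,dx=1,\qquad \int Sm\,dx=0 . \tag{7}
$$

Let $h+\delta$ and $h-\delta$ be the forward and reverse mean dissipated works in units of $k_BT$. Then

$$
h=\int xSm\,dx,\qquad \delta=\int xCm\,dx,\qquad A=\ln2-\int gm\,dx, \tag{8}
$$

where $g=C\ln(2C)-xS/2$. These integrals converge because log-concave probability densities have finite moments.

With $\mathcal L=\partial^2-\frac14=e^{-x/2}\partial\,e^{x}\partial\,e^{-x/2}$, direct differentiation gives

$$
\mathcal L(xS)=C,\qquad \mathcal L(xC)=S,\qquad \mathcal Lg=-\frac1{4C},\qquad \mathcal L^2g=\frac1{8C^3}. \tag{9}
$$

*The sign rule.* A function has pattern $(+,-,+)$ if its domain splits into three consecutive, possibly empty, intervals on which it is $\ge0$, $\le0$ and $\ge0$. Other patterns are defined in the same way.

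Let $L_n=\partial\rho_n\cdots\partial\rho_1$, with smooth positive weights $\rho_j$ on an open interval, and let $L_nf>0$. Suppose that $u$ is orthogonal to $\ker L_n$ and has an alternating pattern of length $n+1$ ending in $+$. Then $\int fu>0$, unless $u=0$ almost everywhere [8].

We recall the argument. Suppose first that $u$ changes sign at exactly $n$ points. By Rolle's theorem, a nonzero element of $\ker L_n$ has at most $n-1$ zeros, so some $v\in\ker L_n$ agrees with $f$ at these points. By Rolle's theorem again, $f-v$ has no other zeros and these zeros are simple. Applying the mean value theorem $n$ times shows that $f-v$ has the sign of $L_nf$ beyond the last zero. Hence $\int fu=\int(f-v)u>0$.

If instead a nonzero $u$ had only $j<n$ sign changes, we could apply this argument to $L_j$ and a solution of $L_jf=1/\rho_{j+1}$. That solution belongs to $\ker L_n$, so orthogonality would be contradicted.

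We need three instances of the rule. Each inequality is strict unless $u=0$.

- **(a)** If $u\perp C,S,xS$ has pattern $(-,+,-,+)$, then $\int xCu\ge0$. Here $L_3=\partial C^{-1}\mathcal L$, and $L_3(xC)=\partial\tanh(x/2)>0$.
- **(b)** If $u\perp C,S,xC,xS$ has pattern $(+,-,+,-,+)$, then $\int g(x+s)u(x)\,dx\ge0$ for every real $s$. Here $L_4=e^{x/2}\mathcal L^2$, and Eq. (9) applies.
- **(c)** On $x>0$, if $u\perp C,xS$ has pattern $(+,-,+)$, then $\int_0^\infty gu\ge0$. Here $L_2=\partial\,(1/Y')\,\partial\,C^{-1}$ with $Y=x\tanh(x/2)$. The condition $L_2g>0$ holds because

$$
\frac{d(g/C)}{dY}=-\frac{x}{2(x+\sinh x)} \tag{10}
$$

is strictly increasing.

*Exponentials.* With $\cosh\kappa=1+h$ and $\lambda=\frac12\coth(\kappa/2)$, define

$$
m_\kappa(x)=\frac{e^{-\lambda(x+\kappa)}}{\sqrt{2h}}\,\mathbf 1_{x>-\kappa},\qquad
M_\kappa(z)=\int e^{zx}m_\kappa\,dx=\frac{e^{-\kappa z}}{\sqrt{2h}\,(\lambda-z)} . \tag{11}
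$$

Note that $\lambda^2-\frac14=1/(2h)$. The corresponding forward density is $P=re^{-r(x+\kappa)}$ on $x>-\kappa$. The function $m_\kappa$ is admissible, has hysteresis $h$, and has $\delta$ equal to

$$
\delta_h=\sinh\kappa-\kappa .
$$

Its reflection $m_\kappa(-x)$ has the same $h$ and $A$, and $\delta=-\delta_h$.

*Tents.* A tent is the convolution of $m_{\kappa_1}(x)$ with $m_{\kappa_2}(-x)$. It is proportional to $e^{-\lambda_1(x-x_0)}$ for $x>x_0$ and to $e^{\lambda_2(x-x_0)}$ for $x<x_0$, where $x_0=\kappa_2-\kappa_1$. Since means add under convolution,

$$
h=h_1+h_2,\qquad \delta=\delta_{h_1}-\delta_{h_2},\qquad h_i=\cosh\kappa_i-1 .
$$

At fixed $h$, the tents join the two exponentials continuously, and so take every value of $\delta$ in $(-\delta_h,\delta_h)$.

*Boxes.* A box is $m=c\,e^{\theta x}\mathbf 1_{[-a,b]}$. Given $\theta$ and the half width $t=(a+b)/2$, Eq. (7) fixes its position and amplitude uniquely and smoothly, with $a,b>0$. The difference between the means of $P$ and $Q$ is the integral of the variance over the intermediate exponential tilts:

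$$
2h=\int_{\theta-1/2}^{\theta+1/2}\left(\frac1{\sigma^2}-\frac{t^2}{\sinh^2\sigma t}\right)d\sigma . \tag{12}
$$

The right side has a positive derivative in $t$. It grows from $0$ to $\infty$ if $|\theta|\le\frac12$, and from $0$ to $1/(\theta^2-\frac14)$ otherwise. The boxes of given $h$ therefore form a smooth curve parametrized by $\theta\in(-\lambda,\lambda)$.

At the ends of this curve $t\to\infty$. The boxes then tend to the two exponentials, and $\delta$ and $A$ converge by dominated convergence. Thus the boxes also take every value of $\delta$ in $(-\delta_h,\delta_h)$.

The *flat box*, $\theta=0$, has $a=b=2w$ and height $c_0=1/(4\sinh w)$, with $h$ as in Eq. (5).

All the comparisons below use one fact. On an interval where a positive function $\tilde m$ is log-linear, $\ln(m/\tilde m)$ is concave. Consequently $m-\tilde m$ has pattern $(-,+,-)$ there.

## III. Results and Discussion

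*Forward and reverse dissipation.* Let $m$ be admissible, and let $m_\kappa$ be the exponential with the same $h$. The difference $m_\kappa-m$ is nonpositive for $x<-\kappa$ and has pattern $(+,-,+)$ for $x>-\kappa$. Rule (a), applied to $m$ and to its reflection, gives

$$
|\delta|\le\sinh\kappa-\kappa , \tag{13}
$$

with equality only for the exponentials.

This is a sharp error bound for the forward-reverse estimate $\Delta F\approx(\langle W\rangle_F-\langle W\rangle_R)/2$ [12], whose systematic error is $k_BT\delta$. The bound behaves as $(2h)^{3/2}/6$ at small $h$, whereas the second law gives only $|\delta|\le h$.

Suppose now that $m$ is not an exponential. By Eq. (13), there are a tent $m_T$ and a box $m_B$ with the same $h$ and $\delta$ as $m$. Both $m-m_B$ and $m_T-m$ are then orthogonal to $C,S,xC,xS$.

The first difference is nonnegative outside the box and has pattern $(-,+,-)$ inside it. The second has pattern $(+,-,+)$ on each side of $x_0$. Both therefore have pattern $(+,-,+,-,+)$, and rule (b) gives

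$$
\int g(x+s)\,m_B\,dx\le\int g(x+s)\,m\,dx\le\int g(x+s)\,m_T\,dx \tag{14}
$$

for every $s$. Setting $s=0$, we obtain

$$
A[m_T]\le A[m]\le A[m_B]. \tag{15}
$$

These are the sharp bounds when both dissipations are known. Equality requires $m=m_T$ or $m=m_B$, respectively. To reach Eq. (4), we must still optimize over the tents and the boxes at fixed $h$.

*The lower curve.* We show that the time asymmetry of a tent decreases as $h_1$ and $h_2$ are made more unequal at fixed sum. Differentiating Eq. (11) gives

$$
\frac{\partial\ln M_\kappa}{\partial h}=\frac{z^2-\frac14}{(\lambda-z)\sinh\kappa}. \tag{16}
$$

The transform of a tent is $M(z)=M_{\kappa_1}(z)M_{\kappa_2}(-z)$. Put $\nu_i=1/\sinh\kappa_i$. From $\lambda_i\sinh\kappa_i=(1+\cosh\kappa_i)/2$ we find

$$
\frac{\nu_1\lambda_2-\nu_2\lambda_1}{\nu_1+\nu_2}=\frac12\tanh\frac{x_0}2 .
$$

It follows that

$$
(\partial_{h_1}-\partial_{h_2})M=(\nu_1+\nu_2)\left(z^2-\tfrac14\right)\left(z+\tfrac12\tanh\tfrac{x_0}2\right)\frac{M(z)}{(\lambda_1-z)(\lambda_2+z)} . \tag{17}
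$$

Up to a shift and a positive constant, the last factor is the transform of the tent convolved with itself. Explicitly, it is the transform of

$$
n(x)=\text{const}\times\left(|x-x_0|+\frac2{\lambda_1+\lambda_2}\right)m_T(x)>0 .
$$

The function $g$ and all its derivatives decay exponentially. We may therefore use Parseval's formula on the imaginary $z$ axis, where each factor $z$ becomes a derivative acting on $g$. With $\mathcal Lg=-1/(4C)$, this yields

$$
(\partial_{h_1}-\partial_{h_2})A=-\frac{\nu_1+\nu_2}{8\cosh(x_0/2)}\int\frac{\sinh[(x-x_0)/2]}{\cosh^2(x/2)}\,n(x)\,dx . \tag{18}
$$

Let $h_1>h_2$, so that $\lambda_1<\lambda_2$ and $x_0<0$. Pair the points $x_0+y$ and $x_0-y$, with $y>0$. We have

$$
n(x_0+y)>n(x_0-y),\qquad |x_0+y|<|x_0-y| .
$$

The positive contribution to the integral in Eq. (18) thus exceeds the negative one for every $y$. Hence $A$ decreases strictly as $h_1$ goes from $h/2$ to $h$. The case $h_1<h_2$ follows by reflection. Every tent therefore satisfies

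$$
A[m_T]>A[m_\kappa]. \tag{19}
$$

*The upper curve.* We first show that, along the boxes of fixed $h$, the value $c=m(0)$ increases strictly with $\theta>0$. This is a counterpart at finite dissipation of Fradelizi's inequality $f(0)\ge1/\sqrt{12}$ for log-concave densities of zero mean and unit variance [13].

Fix $\theta>0$. The second condition in Eq. (7) reads

$$
\int_0^bSe^{\theta x}dx=\int_0^aSe^{-\theta x}dx\equiv s_{\max}, \tag{20}
$$

so that $a>b$. Define $K=\alpha C+\gamma S-xS$, with the constants chosen to make $K(b)=K(-a)=0$:

$$
\alpha\coth\frac b2+\gamma=b,\qquad \alpha\coth\frac a2-\gamma=a . \tag{21}
$$

Adding these equations gives $\alpha>0$. Subtracting them then gives $\gamma<0$. The functions $\alpha\coth(x/2)\pm\gamma-x$ decrease on $x>0$, and so $K>0$ on $(-a,b)$.

With $K$ held fixed, $\int Km$ is constant along the curve of boxes, by Eqs. (7) and (8). When we differentiate it with respect to $\theta$, the boundary terms vanish, and we find

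$$
\frac{d\ln c}{d\theta}=-\frac{\int xKm\,dx}{\int Km\,dx}. \tag{22}
$$

To find the sign of the numerator, define $\xi(s)$ and $\eta(s)$ for $0<s<s_{\max}$ by

$$
\int_0^{\xi}Se^{\theta x}dx=s=\int_0^{\eta}Se^{-\theta x}dx .
$$

Both functions increase, $\xi<\eta$, and they end at $b$ and $a$. The quantities $f_+=\sinh(\xi/2)e^{\theta\xi}$ and $f_-=\sinh(\eta/2)e^{-\theta\eta}$ vanish at $s=0$ and satisfy

$$
\frac{df_+}{ds}=\tfrac12\coth\frac\xi2+\theta>\tfrac12\coth\frac\eta2-\theta=\frac{df_-}{ds}.
$$

Thus $f_+>f_-$. Since $\xi'=1/f_+$ and $\eta'=1/f_-$, the difference $\eta-\xi$ is strictly increasing.

Changing variable to $s$ on each side of the origin gives

$$
\frac1c\int xKm\,dx=\int_0^{s_{\max}}(\xi+\eta)\left[\gamma+(\eta-\xi)(1-\alpha\chi)\right]ds , \tag{23}
$$

where the partial fraction expansion of $\coth$ yields

$$
\chi=\frac{\eta\coth(\eta/2)-\xi\coth(\xi/2)}{\eta^2-\xi^2}
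=\sum_{j\ge1}\frac{16\pi^2j^2}{(\xi^2+4\pi^2j^2)(\eta^2+4\pi^2j^2)} .
$$

The series shows that $1-\alpha\chi$ increases with $s$. By Eq. (21), the bracket in Eq. (23) vanishes at $s_{\max}$, where $(\eta-\xi)(1-\alpha\chi)=-\gamma>0$.

For smaller $s$, either $1-\alpha\chi\le0$, or both factors of this product are positive and smaller than their final values. In both cases the bracket is negative. Equation (22) therefore gives $dc/d\theta>0$, and hence $c>c_0$.

We now compare the box with the flat box of the same $h$. For $x>0$, set

$$
u(x)=m_B(x)+m_B(-x)-2c_0\mathbf 1_{x<2w}.
$$

This function is orthogonal to $C$ and $xS$ on the half line, and it behaves as follows:

- On $(0,b)$ it is positive, because $2c\cosh\theta x>2c_0$. (Ref. [14] uses the convexity of the exponential in a similar way.)
- On $(b,2w)$, if this interval is not empty, it is nonincreasing.
- Beyond $2w$ it is nonnegative.

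Its pattern is thus $(+,-,+)$. Since $g$ is even, rule (c) gives

$$
A[m_B]<A[\text{flat box}]\qquad(\theta\ne0), \tag{24}
$$

the case $\theta<0$ following by reflection.

Equations (15), (19) and (24) place every admissible $m$ between the exponential and the flat box, with the stated cases of equality. Along the boxes with $0\le\theta<\lambda$, the value of $A$ moves continuously from one extreme to the other. All intermediate values therefore occur.

*Closed forms.* For the flat box, Eq. (9) gives $g=4g''+1/C$, so that

$$
\int_0^{2w}g\,dx=4g'(2w)+2\arctan\sinh w .
$$

Inserting $g'=\frac12S\ln(2C)-\frac14xC$ and multiplying by $2c_0$ yields Eq. (5).

For the exponential, $m_\kappa=2h\,\mathcal Lm_\kappa$ on $x>-\kappa$. Two integrations by parts give

$$
\int gm_\kappa\,dx=\ln\left(2\cosh\frac\kappa2\right)-\frac h2\int\frac{m_\kappa}{C}\,dx ,
$$

which yields Eq. (6). This completes the proof of Eq. (4).

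*The cost of the arrow of time.* Both curves increase strictly. For $A_-$ this follows from Eq. (16) and $\mathcal Lg<0$. For $A_+$ it follows from

$$
\frac{dA_+}{dw}=\frac{\cosh w\,\arctan\sinh w-w}{\sinh^2w}>0 .
$$

Their inverses are therefore the exact minimum and maximum dissipation compatible with a given time asymmetry.

Table I lists some values. For $r<1$, the integral in Eq. (6) is conveniently evaluated as

$$
\frac1r-\frac{\pi e^{-r\kappa}}{\sin\pi r}+\sum_{j\ge1}\frac{(-1)^{j-1}e^{-j\kappa}}{j-r}.
$$

In particular, $A=\frac12\ln2$ requires $1.8<h<4.2$.

Near equilibrium the band closes:

$$
A_+=\frac h4-\frac{3h^2}{80}+o(h^2),\qquad A_-=\frac h4-\frac{3h^2}{16}+o(h^2).
$$

It also closes at large dissipation:

$$
\ln2-A_+\sim\frac\pi e\,e^{-h/2},\qquad \ln2-A_-\sim\frac{(\ln h)^2}{8h}. \tag{25}
$$

Thus large dissipation forces the time asymmetry towards one bit, which is false for general distributions. Moreover, coming within $\varepsilon$ of $\ln2$ requires $h\ge2\ln(1/\varepsilon)-O(1)$. To leading order, this is twice the dissipation required by the bound of Ref. [2]. The normal curve lies strictly inside the band.

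*Processes with log-concave work.* Both boundaries are physical. The flat box describes a particle between two walls when a uniform force is suddenly reversed. The exponential describes a two-dimensional harmonic trap whose stiffness is suddenly multiplied by $e^\kappa$.

More generally, let a spring of constant $k$ act on a molecular coordinate $\zeta$ with potential of mean force $\Phi(\zeta)$. For a sudden displacement of the spring, the work is affine in $\zeta$. It is therefore log-concave whenever $\Phi''\ge-k$, even if $\Phi$ has several wells.

Log-concavity also holds at any driving speed for isotropic linear systems in $d\ge2$ dimensions. An example is a Rouse chain, with or without inertia or memory friction, in a trap whose position and stiffness vary smoothly. The Cartesian components of the trajectory are then independent Gaussian processes with a common covariance. The power is a quadratic polynomial whose quadratic part is the same for each component.

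After diagonalization, a Riemann sum for the work has the form

$$
\text{const}+\sum_j\left(e_j|\mathbf Z_j|^2+\mathbf b_j\cdot\mathbf Z_j\right),
$$

with independent standard normal vectors $\mathbf Z_j\in\mathbb R^d$. Each term is normal, or an affine image of a noncentral $\chi^2_d$ variable. By the product formula for Bessel functions, the density of the latter is proportional to

$$
y^{d/2-1}e^{-y/2}\prod_l(1+c_ly),\qquad c_l\ge0,
$$

which is log-concave for $d\ge2$. Log-concavity is preserved by convolution and by nondegenerate weak limits [15]. Equation (4) therefore applies to these processes, whose work is in general not normal.

*Several pathways.* The refolding distributions of Ref. [3] at intermediate speeds were described by two components, and we do not assume them to be log-concave. To cover such cases, let

$$
P=\sum_ip_iP_i,\qquad Q=\sum_iq_iQ_i,\qquad p_iP_i=e^xq_iQ_i,
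$$

with finitely many positive weights and arbitrary log-concave probability densities $P_i,Q_i$.

Put $s_i=\ln(p_i/q_i)$. Shifting pathway $i$ by $s_i$ produces an admissible function $m_i$, with parameters

$$
h_i+\delta_i=\langle x\rangle_{P_i}-s_i,\qquad h_i-\delta_i=s_i-\langle x\rangle_{Q_i}.
$$

Then $m(x)=\sum_i\sqrt{p_iq_i}\,m_i(x-s_i)$. Applying Eq. (14) to each term gives

$$
\sum_i\sqrt{p_iq_i}\int g(x+s_i)\,m_{B,i}\,dx\le\ln2-A\le\sum_i\sqrt{p_iq_i}\int g(x+s_i)\,m_{T,i}\,dx . \tag{26}
$$

Here $m_{B,i}$ and $m_{T,i}$ are the box and the tent with parameters $(h_i,\delta_i)$. If $m_i$ is an exponential, both are taken equal to $m_i$. Both bounds are attained.

The weights and mean values of the pathways thus bracket $A$ without any assumption of normality. The model of Ref. [3] has two pathways with $\delta_i=0$, for which the extremes are flat boxes and symmetric tents.

A simpler lower bound is also available. Since $x$ determines the likelihood ratio, $A$ is the mutual information between the direction of time and the pair $(i,x)$. The chain rule gives

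$$
A=\mathrm{JS}(p,q)+\sum_i\frac{p_i+q_i}2\,I_i\!\left(\frac{p_i}{p_i+q_i}\right).
$$

Here $\mathrm{JS}(p,q)$ is the Jensen-Shannon divergence of the weights, and $I_i(\omega)$ is the information within pathway $i$ for prior probability $\omega$.

Mutual information is concave in the prior, so $I_i(\omega)\ge2\min(\omega,1-\omega)I_i(\frac12)$. With Eq. (4), this gives

$$
A\ge\mathrm{JS}(p,q)+\sum_i\min(p_i,q_i)\,A_-(h_i). \tag{27}
$$

If all weights are at least $\varepsilon$, then $|s_i|\le\ln(1/\varepsilon)$ and $|\delta_i|\le h_i$, so that $h\le\ln(1/\varepsilon)+2\max_ih_i$. For $h>\ln(1/\varepsilon)$ it follows that

$$
A\ge\varepsilon\,A_-\!\left(\tfrac12\left[h-\ln(1/\varepsilon)\right]\right).
$$

In such mixtures, a large dissipation with almost no time asymmetry therefore requires a pathway that is rare in at least one direction. This is the mechanism in the example of Feng and Crooks [2].

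*Limits of universality.* For arbitrary distributions, Eq. (10) and Jensen's inequality, applied to the probability density $Cm$, give $A\le A_*(h)$. The curve $A_*$ is that of symmetric two-point distributions, an extremal family well known for symmetric divergences [7]. Its parametric form is

$$
h=x\tanh(x/2),\qquad A_*=\ln2-g(x)/C(x).
$$

Extending the example of Ref. [2], we show that two normal components realize every value $0<A<A_*(h)$.

Take two normal pathways with $h_1=h_2=h_0$ and weights $(p,1-p)$ and $(q,1-q)$, where $q<p$. Then

$$
h=h_0+\tfrac12(p-q)\ln\frac{p(1-q)}{q(1-p)},\qquad \mathrm{JS}(p,q)\le A\le\mathrm{JS}(p,q)+\frac{h_0}4 .
$$

The last inequality holds because $i$ and $x-s_i$ are independent given the direction of time, and the latter carries at most $h_0/4$ of information [5].

At fixed $h$ and $h_0$, the first equation determines $q$ as a continuous function of $p$. Along this curve, $\mathrm{JS}$ tends to $0$ as $p\to0$ and equals $A_*(h-h_0)$ where $q=1-p$. For sufficiently small $h_0$, any prescribed value in $(0,A_*(h))$ is reached by continuity. The bimodal model alone therefore implies no universal relation.

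Nor does the lower bound survive a uniform relaxation of log-concavity. Fix any $\varepsilon>0$ and $h>0$, and require only that $\ln P-\varepsilon x^2/2$ be concave. Consider

$$
m\propto e^{-N|x|+\varepsilon x^2/2}\,\mathbf 1_{|x|\le R},
$$

normalized by Eq. (7). Its hysteresis runs continuously from $0$ to $\infty$ with $R$, so for each $N$ we can choose $R$ to give the value $h$.

We claim that the probability density $Cm$ concentrates at the origin as $N\to\infty$. Since the mean of $x\tanh(x/2)$ is $h$, Markov's inequality shows that the mass in $|x|>N/\varepsilon$ tends to zero. For fixed $x_1>0$, the mass in $x_1<|x|\le N/\varepsilon$ is zero if $R\le x_1$. Otherwise it is at most

$$
\frac{\int_{x_1}^\infty e^{-(N-1)x/2}\,dx}{\int_0^{x_1}e^{-Nx}\,dx},
$$

which also tends to zero. This proves the claim.

Finally, $A$ is the mean of $\ln2-g/C$, a bounded continuous function that vanishes at the origin. Hence $A\to0$ at fixed $h$. Among conditions of the form $(\ln P)''\le\varepsilon$, log-concavity is thus exactly the threshold for a positive lower bound.

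## IV. Conclusion

We have determined to what extent the relation between time asymmetry and dissipation is universal. For log-concave work distributions, the attainable values form exactly the band of Eq. (4), at any distance from equilibrium. Within this class, the suggestion of Ref. [3] that the arrow of time has a system independent cost becomes a pair of optimal inequalities. The band has a finite width, so the close agreement of a particular data set with the normal curve still carries information about that system.

Equation (15) sharpens the band when both dissipations are known. Equation (26) extends the analysis to competing pathways, such as folding and misfolding, without requiring normal components.

Both $h$ and $A$ can be obtained from bidirectional work measurements without prior knowledge of $\Delta F$. A point that lies outside the band by more than its statistical error therefore rules out every single log-concave description of the work.

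## Tables

**Table I.** Range of the time asymmetry in nats. The sharp log-concave bounds are rounded values of Eqs. (5) and (6). The last column gives the general bounds of Refs. [2,5].

| $h$ | $A_-(h)$ | $A_+(h)$ | General bounds |
|---|---|---|---|
| 1 | 0.160 | 0.215 | 0 to 0.250 |
| 2 | 0.246 | 0.372 | 0 to 0.500 |
| 4 | 0.343 | 0.557 | 0 to 0.675 |
| 10 | 0.465 | 0.685 | 0 to 0.693 |
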